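# Curvature of two-level Hamiltonians with complete population return

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven two-level system defines a plane curve whose curvature measures the nonadiabatic coupling. We determine all curvature functions of closed convex curves for which the exact evolution restores every state after one period. Each such curve has an integer order $m\ge2$. Unless it is a circle, its curvature crosses the value $2/\sqrt{m^2-1}$ at least six times if $m=2$, and at least four times if $m\ge3$. Conversely, every smooth positive function with these crossings occurs. In particular, the shortest such cycles obey a six-vertex theorem.

## 1. Introduction

When a two-level quantum system (TLS) is driven periodically, the transitions made at different stages of the cycle interfere [1]. They can even cancel, so that the system ends the period in its initial state although the driving is far from adiabatic. It is natural to ask which time dependences of the nonadiabatic coupling permit this.

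Lehto and Suominen [2] associated a plane curve with each real TLS Hamiltonian and identified its curvature with the nonadiabatic coupling. From the four-vertex theorem they concluded that a simple closed curve other than a circle always gives at least two peaks in the coupling. This is a statement about the Hamiltonian alone. Here we obtain a necessary and sufficient condition for the exact dynamics. For convex curves with complete return, it specifies how many peaks are needed and which level they must cross. No adiabatic approximation is made.

Exact cancellation of transitions has been arranged with an additional field [3], and with constant or piecewise constant couplings in rescaled time [4]. Curves have also been used to design noise-resistant sweeps [5] and to study finite-time bounds on transitions [6]. A TLS is equivalent to a rolling ball [7], and closure conditions for rolling along a loop are given in [8]. To our knowledge, the curvature functions that satisfy these conditions have not been determined.

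The closest geometrical results are the converse of the four-vertex theorem, due to Gluck and Dahlberg [9], and Tabachnikov's converses of the Sturm–Hurwitz and Ghys theorems [10]. Our sufficiency proof follows their method. The use of Chebyshev systems to count vertices is classical [11], and a different six-vertex theorem holds for bicycle curves [12]. The main work here is to prove necessity when the curve and the quantum evolution must close simultaneously.

Section 2.1 states the result and section 2.2 translates it to the Bloch sphere. Necessity is proved in sections 2.3 and 2.4, and sufficiency in section 2.5. Examples follow in section 2.6 and a discussion in section 3. Three facts about spherical curves are proved in the Appendix.

## 2. Mathematical Formalism

### 2.1. Two-level Systems on Closed Curves

With $\hbar=1$, consider the smooth Hamiltonian

$$H(t)=\Delta\sigma_z+\Omega\sigma_x=\rho\,(\cos\theta\,\sigma_z+\sin\theta\,\sigma_x),\qquad \rho>0. \tag{1}$$

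Its nonadiabatic coupling is $\gamma=\dot\theta/2$. The plane curve of [2] has velocity $(\Delta,\Omega)$, turning angle $\theta$ and curvature $\kappa=2\gamma/\rho$.

We assume that this curve is an *oval*, that is, a simple closed curve with $\kappa>0$, traversed once in the period $T$. Equivalently, $H$ has zero mean and $\theta$ increases by $2\pi$ per period with $\dot\theta>0$. The length $L=\int_0^T\rho\,dt$ is the dynamical phase.

The oval is called *returning* if the one-period propagator is $U=\pm1$. We shall see that this holds exactly when the transition probability after one period vanishes for every starting time.

A periodic function *changes sign at least $2j$ times* if it is alternately positive and negative at $2j$ cyclically ordered points of one period. If a continuous function does not, with $j\ge2$, the period splits into $2j-2$ arcs on which it is alternately nonnegative and nonpositive. Some of these arcs may be points. Put

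$$\kappa_m=\frac{2}{\sqrt{m^2-1}},\qquad N_2=6,\qquad N_m=4\quad(m\ge3). \tag{2}$$

**Theorem.**

*(a) For every returning oval there is a unique integer $m\ge2$, its order, such that $U=(-1)^{m-1}$ and $|L-\pi m|<\pi$.*

*(b) Let $m\ge2$ and let $K(t)$ be smooth, positive and $T$-periodic. A returning oval of order $m$ and period $T$ with $2\gamma(t)/\rho(t)=K(t)$ exists if and only if either $K\equiv\kappa_m$ or $K-\kappa_m$ changes sign at least $N_m$ times.*

### 2.2. Connection to Spherical Curves

We use $\theta$ as the independent variable. Primes denote $\theta$-derivatives and $\oint$ denotes integration over one period. Writing the state as $e^{-i\theta\sigma_y/2}\psi$, with adiabatic amplitudes $\psi=(\psi_+,\psi_-)^T$, we get

$$i\psi'=\tfrac12(r\sigma_z-\sigma_y)\psi,\qquad r=2/\kappa. \tag{3}$$

The closure condition and the length of the plane curve are

$$\oint r\,e^{i\theta}d\theta=0,\qquad L=\tfrac12\oint r\,d\theta. \tag{4}$$

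In the proofs we also allow piecewise continuous $r$ with a positive lower bound.

Let $V(\theta)$ be the propagator of (3), with $V(0)=1$, so that $U=-V(2\pi)$. Define an orthonormal frame $n,\ u,\ b=n\times u$ by

$$V^\dagger\sigma_zV=-n\cdot\sigma,\qquad V^\dagger\sigma_xV=-u\cdot\sigma,\qquad V^\dagger\sigma_yV=b\cdot\sigma .$$

Equation (3) gives

$$n'=u,\qquad u'=-n+rb,\qquad b'=-ru. \tag{5}$$

Thus $n$ is a unit-speed spherical curve with geodesic curvature $r$.

For a period starting at $\theta_0$, the transition probability is $[1-n(\theta_0)\cdot n(\theta_0+2\pi)]/2$. It vanishes for all $\theta_0$ exactly when the frame is periodic, that is, when $V(2\pi)=\pm1$. We then call $n$ a *loop*. Up to a rotation, every closed $C^1$ spherical curve of length $2\pi$ with geodesic curvature of the allowed kind is a loop.

No arc of a loop is a geodesic. Comparing the shorter arc between two distinct parameters with the spherical distance of its ends gives

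$$n(\theta_1)\cdot n(\theta_2)>\cos(\theta_1-\theta_2). \tag{6}$$

Hence $n(\theta)\cdot[n(0)+n(\pi)]>0$, and the loop lies in an open hemisphere, as in Horn's lemma [13]. Let $p$ be the pole of such a hemisphere and write $z=p\cdot n>0$, $y=p\cdot u$, $x=p\cdot b$.

A normalized solution of (3) with initial Bloch vector $v$ has $|\psi_-|^2=(1+v\cdot n)/2$. For $v=p$ this never vanishes, and (3) gives $2(\arg\psi_-)'=r+x/(1+z)$. Since $\psi(2\pi)=\pm\psi(0)$, the phase of $\psi_-$ advances by $\pi m$ for an integer $m$. Therefore

$$2\pi m=\oint\Big(r+\frac{x}{1+z}\Big)d\theta,\qquad V(2\pi)=(-1)^m,\qquad \Big|\oint r\,d\theta-2\pi m\Big|<2\pi. \tag{7}$$

The last two relations determine $m$, which we call the order of the loop. Appendix A.1 shows that $m\ge2$, and part (a) follows.

A constant $r$ gives a loop of order $m$ exactly when $r=R:=\sqrt{m^2-1}$. This loop runs $m$ times around a circle of angular radius $\lambda$, where $\sin\lambda=1/m$. We write $\delta=r-R$. Its sign changes are those of $\kappa-\kappa_m$.

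We also need the variation of the closure conditions. When $V(2\pi)=(-1)^m\exp(i\zeta\cdot\sigma/2)$ with $\zeta$ small, define the vectors in $\mathbb R^5$

$$F(r)=\Big(\zeta,\ \oint r\cos\theta\,d\theta,\ \oint r\sin\theta\,d\theta\Big),\qquad Z(\theta)=\big(n(\theta),\cos\theta,\sin\theta\big).$$

By the Dyson series, $F$ is a smooth function of $r\in L^1$. At a zero of $F$, the first-order term gives

$$dF(r)\,\eta=\oint\eta\,Z\,d\theta. \tag{8}$$

For $r=R$ we write $Z_0$ in place of $Z$. Its components form a basis of the span of $1,\cos\theta,\sin\theta,\cos m\theta,\sin m\theta$.

### 2.3. Six crossings in the lowest order

The property that distinguishes $m=2$ is proved in Appendix A.2:

$$\text{for a loop of order 2, the vectors } Z(\theta_1),\dots,Z(\theta_5) \text{ are linearly independent} \tag{9}$$

whenever the five parameters are distinct modulo $2\pi$. This holds however far the loop is from a circle. We use it to deform a supposed counterexample to the circle, where the problem becomes linear.

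Let $\mathcal S$ be the set of $r$ that close the plane curve and give a loop of order 2. By (7), the latter condition means $V(2\pi)=1$ and $\oint r\,d\theta\le6\pi$, and this inequality is then automatically strict. Suppose that a continuous $r=\sqrt3+\delta$ belongs to $\mathcal S$, with $\delta\not\equiv0$ and at most four sign changes.

*Reduction to a step function.* Take an interval on which $\delta$ is bounded away from zero. By (9), it contains five small disjoint intervals $I_i$ for which the vectors $\int_{I_i}Z\,d\theta$ are independent.

Approximate $\delta$ uniformly by nowhere vanishing step functions with the same signs on the four arcs. By (8) and the implicit function theorem, adding small constants on the $I_i$ restores $F=0$ without changing any sign. We obtain a step function $\delta_*$ with at most four sign changes, never zero, such that $\sqrt3+\delta_*\in\mathcal S$.

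*Deformation.* Let $\mathcal K$ consist of the step functions that take only values of $\delta_*$, have no more jumps than $\delta_*$, and change sign at most four times. This set is compact in $L^1$, since merging jumps increases neither count. Hence

$$\mathcal T=\{\tau\in(0,1]:\ \sqrt3+\tau\eta\in\mathcal S\text{ for some }\eta\in\mathcal K\}$$

is closed in $(0,1]$. It contains $1$.

To see that $\mathcal T$ is open, take $r=\sqrt3+\tau\eta\in\mathcal S$. This function is not constant, because $\eta$ never vanishes and the only constant in $\mathcal S$ is $\sqrt3$. Let its nonzero jumps be $d_i$, at the points $\theta_i$. Equations (4) and (5) give $\oint rZ'\,d\theta=0$, that is,

$$\sum_i d_i\,Z(\theta_i)=0 .$$

By (9) there are at least six jumps. The derivative of $F$ with respect to $\theta_i$ is $-d_iZ(\theta_i)$, and any five of these vectors are independent. The implicit function theorem therefore compensates any small change of $\tau$ by moving five jumps. The new step function is still in $\mathcal K$, and $\oint r\,d\theta<6\pi$ persists. Thus $\mathcal T=(0,1]$.

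*The limit.* Choose $\tau_l\to0$ and $\eta_l\in\mathcal K$ with $F(\sqrt3+\tau_l\eta_l)=0$. Along a subsequence, $\eta_l\to\eta_0\in\mathcal K$. Dividing by $\tau_l$ and using (8), we find $\oint\eta_0Z_0\,d\theta=0$. So $\eta_0$ is orthogonal to all trigonometric polynomials of degree at most two.

However, $\eta_0$ never vanishes and changes sign at zero, two or four points $\vartheta_i$. The product $\prod_i\sin[(\theta-\vartheta_i)/2]$ is such a polynomial, and its product with $\eta_0$ has a fixed sign. This contradiction proves necessity for $m=2$.

### 2.4. Four crossings in the higher orders

Let $m\ge3$, so that $2\lambda<\pi/2$. Property (9) is no longer available. Instead we compare the evolution directly with that of the circle of the same order, whose quantities carry a tilde.

Take solutions $\psi,\tilde\psi$ with initial Bloch vectors $v,\tilde v$. Let $A(\theta)$ be the spherical distance from $v$ to $n(\theta)$, and $B(\theta)$ that from $\tilde v$ to $\tilde n(\theta)$. Call the pair *admissible* if

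- $v\cdot p>0$;
- $\tilde v$ lies in the closed cap of radius $\lambda$ bounded by $\tilde n$, so that $B\le2\lambda$;
- $A+B<\pi$ everywhere.

For such a pair the overlap is $a=\langle\tilde\psi|\psi\rangle=\tilde\psi_-^*\psi_-(1+\xi)$, where $|\xi|=\tan(A/2)\tan(B/2)<1$. Equation (3) gives

$$(\arg a)'=\tfrac12\,\delta\,g,\qquad g=\operatorname{Re}\frac{1-\xi}{1+\xi},$$

and

$$G(A,B)\le g\le\frac1{G(A,B)},\qquad G(A,B)=\frac{1-|\xi|}{1+|\xi|}=\frac{\cos[(A+B)/2]}{\cos[(A-B)/2]}. \tag{10}$$

The function $G$ decreases as $\tan(A/2)\tan(B/2)$ increases.

The periodic function $a$ has winding number zero. To see this, first move $v$ to $p$ along the shorter arc. The distance to $n(\theta)$ stays at most $\max(A,\pi/2)$, so admissibility is preserved. Then move $\tilde v$ to the centre of its cap. The overlap never vanishes during these motions. At the end, the phases of $\psi_-$ and $\tilde\psi_-$ both advance by $\pi m$, while $1+\xi$ stays in the right half-plane. Every admissible pair therefore satisfies the exact identity

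$$\oint\delta\,g\,d\theta=0. \tag{11}$$

Suppose that $\delta$ is continuous and changes sign fewer than four times. After shifting $\theta$, it is nonnegative on one of the arcs $I=[-\beta,\beta]$, $J=[\beta,2\pi-\beta]$ and nonpositive on the other, with $0\le\beta\le\pi/2$. If $\beta=\pi/2$, then (4) gives $\delta\equiv0$ at once. Otherwise (4) gives

$$\oint\delta\,w\,d\theta=0,\qquad w(\theta)=\frac{\cos\theta}{\cos\beta}. \tag{12}$$

Choose $v=n(\beta)$ and $\tilde v=\tilde n(-\beta)$. For $|\theta|<\pi/2$ we have $A\le|\theta-\beta|$ and $B\le|\theta+\beta|$, so $A+B<\pi$ there. The bound on $A$ is strict unless $\theta=\beta$. Appendix A.3 shows that $A+B<\pi$ also holds on the other half of the period. The pair is thus admissible, and (10) yields

$$\begin{aligned}
g&<1/G(\beta-\theta,\beta+\theta)=w &&\text{for } |\theta|<\beta,\\
g&>G(|\theta|-\beta,|\theta|+\beta)=w &&\text{for } \beta<|\theta|<\pi/2,\\
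g&>0\ge w &&\text{for } \pi/2\le|\theta|\le\pi .
\end{aligned}$$

Hence $\delta(g-w)$ does not change sign. Its integral vanishes by (11) and (12), so $\delta\equiv0$. This proves necessity for all $m\ge3$.

### 2.5. Hamiltonians with a prescribed coupling

The function $K\equiv\kappa_m$ is realized by the circle. Suppose now that $K-\kappa_m$ changes sign at least $N_m=2j$ times, and put $f=2/K$. We adapt the argument of [9, 10].

The function $\sin j\theta$ is orthogonal to the components of $Z_0$, whose Gram matrix is invertible. By (8) and the implicit function theorem, $F$ has a family of zeros

$$r_\epsilon=R+\epsilon\sin j\theta+d(\epsilon)\cdot Z_0(\theta),\qquad d(\epsilon)=O(\epsilon^2). \tag{13}$$

For small $\epsilon>0$, the function $r_\epsilon$ has exactly $2j$ critical points, all nondegenerate. Fix $\epsilon$ so small that $f$ lies alternately above and below the whole range of $r_\epsilon$ at $2j$ successive points.

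There are orientation-preserving diffeomorphisms $\varphi_l:\mathbb R/2\pi\mathbb Z\to\mathbb R/T\mathbb Z$ with $f\circ\varphi_l\to r_\epsilon$ in $L^1$. Indeed, sample $r_\epsilon$ on a fine partition that includes its extrema. By the intermediate value theorem, $f$ takes the sampled values at points in the same cyclic order. Let $\varphi_l$ map almost all of each cell into a small neighbourhood of the corresponding point.

It remains to restore exact closure. With $Z$ belonging to $r_\epsilon$, the maps $\chi_q(\theta)=\theta+r_\epsilon'(\theta)\,q\cdot Z(\theta)$ are diffeomorphisms for small $q\in\mathbb R^5$. By (8),

$$F(r_\epsilon\circ\chi_q)=Mq+o(|q|),\qquad M=\oint (r_\epsilon')^2\,ZZ^Td\theta .$$

The matrix $M$ is positive definite, because $Z$ is close to $Z_0$ and so has independent components.

On a fixed small closed ball of $q$, the functions $f\circ\varphi_l\circ\chi_q$ converge in $L^1$ to $r_\epsilon\circ\chi_q$, uniformly in $q$. For large $l$, the continuous map

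$$q\mapsto q-M^{-1}F(f\circ\varphi_l\circ\chi_q)$$

therefore sends the ball into itself. Brouwer's theorem gives a fixed point, and hence a diffeomorphism $\varphi=\varphi_l\circ\chi_q$ with $F(f\circ\varphi)=0$.

The integral of $f\circ\varphi$ is close to $2\pi R$, so the order is $m$ by (7). The required Hamiltonian is (1) with $\theta=\varphi^{-1}(t)$ and $\rho=\dot\theta/K$. This completes the proof of the theorem.

### 2.6. Applications and examples

By part (a), a returning oval has order 2 if $L\le2\pi$, and also if $U=-1$ and $L\le3\pi$. This gives a six-vertex theorem: *such an oval is either a circle or has at least six vertices.* In the latter case $\gamma/\rho$ has at least three peaks above $1/\sqrt3$, separated by minima below that value. The ovals (13) with $m=2$ have exactly six vertices and lengths near $\sqrt3\,\pi$, so the number six is optimal.

The length bound $2\pi$ is also optimal. Take $r=r_0+\ell\,s(\theta)$, where $r_0>0$ and $s$ is smooth, positive and $\pi$-periodic. Let $s$ have unit integral and exactly two critical points on a period of length $\pi$. The resulting curve is an oval with four vertices and $L=\ell+\pi r_0$. As $s$ concentrates at a point,

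$$\tfrac12\operatorname{tr}V(\pi)\to\cos\frac\ell2\cos\frac{\pi\nu}2-\frac{r_0}{\nu}\sin\frac\ell2\sin\frac{\pi\nu}2=-r_0\sin\frac\ell2+O(r_0^2),$$

where $\nu=\sqrt{1+r_0^2}$. Fix a small $\epsilon>0$. For sufficiently small $r_0$, and then sufficiently narrow $s$, the trace has opposite signs at $\ell=2\pi\pm\epsilon$. It vanishes in between, and there $V(2\pi)=V(\pi)^2=-1$. Returning ovals with only four vertices thus exist at lengths arbitrarily close to $2\pi$.

Consider next the elliptical model of [2], $\Delta=\Delta_0\cos t$, $\Omega=\Omega_0\sin t$, with $0<\Delta_0<\Omega_0$. It has four vertices, so it cannot return when its perimeter is at most $2\pi$. It cannot give $U=-1$ when its perimeter is at most $3\pi$. A return of order $m\ge3$ requires

$$\frac{\Delta_0}{\Omega_0^2}<\frac{2}{\sqrt{m^2-1}}<\frac{\Omega_0}{\Delta_0^2}.$$

Finally, (1) generates the rotation of a ball of radius $1/2$ rolling without slipping or twisting along a copy of the curve [7]. After rescaling we obtain a purely geometrical statement. If a unit ball recovers its orientation after one circuit of a noncircular oval of length at most $4\pi$, then the oval has at least six vertices. The constant $4\pi$ cannot be increased.

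## 3. Discussion

The correspondence of [2] between Hamiltonians and plane curves extends to the exact evolution. For ovals, complete return selects the discrete curvature levels $\kappa_m$. A nonconstant coupling profile can be realized precisely when it crosses one of these levels often enough. The result covers the fastest cycles, where two peaks never suffice, as well as the long cycles of the adiabatic region.

Convexity is used throughout, since it makes $\theta$ a valid time variable and fixes the length of the spherical loop at $2\pi$. We have not treated couplings that change sign, or curves that turn more than once, such as the limaçon of [2]. The theorem also gives no explicit lower bound on the transition probability when the crossing condition fails.

## Appendix

### A.1. Intersections with great circles

We show that a loop of order $m$ meets any great circle at no more than $2m$ parameter values, and that $m\ge2$.

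Since $z>0$, the vector $b$ is never parallel to $p$. By (5), its azimuth $\phi$ about $p$ satisfies $\phi'=rz/(1-x^2)>0$. Using $z'=y$, $y'=-z+rx$, $x'=-ry$ and $x^2+y^2+z^2=1$, one finds

$$\frac{d}{d\theta}\arctan\frac{xy}{1+z-x^2}=\frac{rz}{1-x^2}-r-\frac{x}{1+z}.$$

The denominator on the left is positive, so the left side integrates to zero. By (7), $b$ winds monotonically exactly $m$ times around $p$. In particular $m\ge1$, and $m$ is constant under $C^1$-continuous deformations of loops.

For a vector $e$ not parallel to $p$,

$$\Big(\frac{e\cdot n}{p\cdot n}\Big)'=\frac{(p\times e)\cdot b}{z^2}$$

has exactly $2m$ zeros. By Rolle's theorem, $e\cdot n$ has at most $2m$ zeros. It has none when $e$ is near $\pm p$.

Crofton's formula [14] says that the length of a curve on the unit sphere is $\pi$ times its mean number of intersections with a great circle. Hence $2\pi<2\pi m$, which gives $m\ge2$.

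### A.2. Independence of five points

To prove (9), give $\mathbb R^5$ the scalar product $\langle\cdot,\cdot\rangle$ with signs $(+,+,+,-,-)$. By (5),

$$\langle Z,Z\rangle=\langle Z',Z'\rangle=0,\qquad\langle Z'',Z''\rangle=r^2. \tag{A.1}$$

Thus $Z$ is a null curve in the Einstein universe, on which $SO(3,2)$ acts conformally [15]. We first check that the identity component of this group takes loops to loops of the same order.

For $\Lambda$ in this component, the vector $\Lambda Z$ is null and nonzero. We can therefore write

$$\Lambda Z=\omega\,(\hat n,\cos\hat\theta,\sin\hat\theta),\qquad\omega>0,\quad|\hat n|=1 .$$

The condition $\langle Z',Z'\rangle=0$ gives $|\hat n'|=|\hat\theta'|$. These quantities cannot vanish, since $Z$ and $Z'$ are independent. Joining $\Lambda$ to the identity shows that $\hat\theta'>0$ and that $\hat\theta$ advances by $2\pi$. So $\hat n$ is a closed curve of length $2\pi$ with arc length $\hat\theta$.

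Its geodesic curvature $\hat r$ satisfies $r^2=\omega^2(\hat\theta')^4\hat r^2$, by (A.1). Continuity along the path from the identity gives $\hat r=r/[\omega(\hat\theta')^2]>0$. Hence $\hat n$ is a loop, and its order is unchanged by Appendix A.1.

Now let the order be 2, and suppose that $Y\ne0$ is orthogonal to $Z(\theta_1),\dots,Z(\theta_5)$. By (6), the Gram matrix of the first three vectors has zero diagonal and positive off-diagonal entries. Its trace is zero and its determinant is positive, so it has two negative eigenvalues and one positive eigenvalue. The orthogonal complement of these three vectors is therefore positive definite, and $\langle Y,Y\rangle>0$.

Rotations of the two factors, followed by a boost, bring $Y$ to the form $\Lambda Y=(e,0,0)$ with $0\ne e\in\mathbb R^3$. Then $\langle Y,Z\rangle=\omega\,e\cdot\hat n$ has five zeros. This contradicts Appendix A.1 and proves (9).

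### A.3. The distance bound

We keep the assumptions of section 2.4, with $\beta<\pi/2$, and show that $v=n(\beta)$, $\tilde v=\tilde n(-\beta)$ is admissible. Put $d\mu=|\delta|\,d\theta$ and let $\mu_I,\mu_J$ be the masses of the two arcs. Equations (11) and (12) say that $w$, and the function $g$ of any admissible pair, have equal $\mu$-integrals over $I$ and $J$.

*Upper bounds on $\mu_J$.* We claim that

$$\mu_J\le2\mu_I,\qquad\text{and}\qquad \mu_J\le1.7\,\mu_I\ \text{ if }\beta\le1/3. \tag{A.2}$$

We use two auxiliary pairs, both with $\tilde v$ at the centre of its cap, so that $B=\lambda$.

For $v=p$ we have $A<\pi/2$. The first bound follows from (10), since $G(\pi/2,\lambda)^{-2}=(m+1)/(m-1)\le2$.

For the second bound, take $v$ on the arc from $n(0)$ to $p$ at distance $\lambda$ from $n(0)$, or take $v=p$ if $p$ is closer. Then $A<\pi-\lambda$ and $A\le|\theta|+\lambda$. For $|\theta|<\pi-2\lambda$, equation (10) gives

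$$g\ge\frac{\cos(|\theta|/2+\lambda)}{\cos(\theta/2)}\ge\frac{\cos\theta+\cos2\lambda}{2}\ge\frac{\cos\theta+7/9}{2}.$$

The final bound holds on the rest of the period too, because there it is nonpositive. On $I$, with $\beta\le1/3$, we have $g\le[\cos\lambda-\sin\lambda\tan(\beta/2)]^{-1}<1.13$. Moreover $\int_J\cos\theta\,d\mu=\int_I\cos\theta\,d\mu\ge0.94\,\mu_I$. Hence $\tfrac79\mu_J\le(2.26-0.94)\mu_I$, which proves (A.2).

*Lower bounds.* Return to $v=n(\beta)$, $\tilde v=\tilde n(-\beta)$, and suppose that $A+B\ge\pi$ at some $\theta_*\in[\pi/2,3\pi/2]$.

The curve $c=n\cos\lambda+b\sin\lambda$ stays at distance $\lambda$ from $n$, and (5) gives $c'=-\delta u/m$. The function $h=\operatorname{dist}(c,n(\beta))-\lambda$ therefore satisfies $A-2\lambda\le h\le A$, and $|h'|\le|\delta|/m$ almost everywhere. On $J$ this gives

$$h(\beta)=0,\qquad h(\theta)\le\theta-\beta,\qquad h(2\pi-\beta)\le2\beta,\qquad h(\theta_*)\ge\pi-4\lambda>S:=1.78 .$$

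Put $D=\int_\beta^{\pi/2}w\,d\theta=\tan(\pi/4-\beta/2)$. Then

$$\mu_J\ge2m(S-\beta),\qquad\int_J(1-w)\,d\mu\ge m(S-D). \tag{A.3}$$

The first inequality follows from the total variation of $h$. For the second, let $W(s)=1-w(\beta+s)$ on $[0,\pi/2-\beta]$, extended by $0$ to the left and by $1$ to the right. This function is nondecreasing, so $1-w(\theta)\ge W(\theta-\beta)\ge W(h(\theta))$ on $[\beta,\theta_*]$. Since $1-w\ge0$ on all of $J$, the integral is at least $m\int_0^SW\,ds=m(S-D)$.

*The case $\delta\le0$ on $J$.* Since $r>0$, we have $|\delta|<m$ on $J$. Thus

$$\mu_I\le\int_Iw\,d\mu=\int_Jw\,d\mu\le2mD .$$

With (A.2) and (A.3), this gives $S-\beta\le2D$, and $S-\beta\le1.7D$ if $\beta\le1/3$. But $D$ is convex in $\beta$, with $D(0)=1$, $D(1/3)<0.72$ and $D(\pi/2)=0$. Checking the endpoints shows that $1.7D<S-\beta$ on $[0,1/3]$ and $2D<S-\beta$ on $[1/3,\pi/2]$. This is a contradiction.

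*The case $\delta\le0$ on $I$.* Now $|\delta|<m$ on $I$, so $\mu_I\le2m\beta$. Equations (A.2) and (A.3) give $\beta\ge S/3$, and hence $D<0.54$. They also give

$$1.24\,m<\int_J(1-w)\,d\mu\le\int_I(2-w)\,d\mu\le m\int_I\max(2-w,0)\,d\theta .$$

For $\beta\le\pi/3$, the last integral equals $4\beta-2\tan\beta\le\pi-2$. For $\beta>\pi/3$ it is at most $\pi/3$, because $w$ is even and concave on $I$, with $w(\beta)=1$ and $w(\beta-\pi/3)\ge2$. Both bounds are less than $1.24$, which is again a contradiction.

Thus $A+B<\pi$ everywhere, as required.
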